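\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\lt}{{\triangleright}}
\newcommand{\rt}{{\triangleleft}}
\newcommand{\ho}{\mathsf{o}}
\newcommand{\ha}{\mathsf{a}}
\newcommand{\hb}{\mathsf{b}}
\newcommand{\hc}{\mathsf{c}}
\newcommand{\hd}{\mathsf{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}

\title{Unlimited Level Attraction in a Random-Field Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a translation-invariant, finite-range interaction for the spin-$\frac12$ chain in a random field that violates limited level attraction, the assumption behind the general proofs of many-body localization. The violation occurs at every nonzero coupling and for every distribution of the field. At weak coupling, the stretched-exponential locality of the diagonalizing unitary, which is known under that assumption, fails as well. Both effects come from the edge modes of an exponentially long Su--Schrieffer--Heeger chain in configuration space.
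\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Background}

Lower bounds on the spacing of random eigenvalues usually come from Minami's estimate \cite{Minami}, which uses one independent random variable for each basis vector. A chain of $n$ spins has $2^n$ basis vectors and only $O(n)$ random variables. Imbrie and Mavi \cite{IM} studied a one-body model of this shortage, in which one variable $u$ drives both diagonal entries $\pm u$ of a $2\times2$ block. They obtained a level-spacing bound by treating the discriminant as a polynomial in the disorder. The one-body theory has advanced since then, see for example \cite{DE}, but the many-body question that motivated \cite{IM} has remained open.

That question concerns \emph{limited level attraction}. Let $H_\Lambda$ be the Hamiltonian of a spin chain on an interval $\Lambda$. Write $\gap(H_\Lambda)=\min_{\alpha\ne\beta}|E_\alpha-E_\beta|$, with eigenvalues counted according to multiplicity. Assumption LLA$(\nu,C)$ states that
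\begin{equation}\label{lla}
P\big(\gap(H_\Lambda)<\delta\big)\le C^{|\Lambda|}\delta^\nu\qquad\text{for all }\Lambda\text{ and all }\delta>0.
\end{equation}
Imbrie \cite{Imbrie} deduced many-body localization from (\ref{lla}) for an Ising chain in a weak transverse field. Borgnia \emph{et al.}\ \cite{Borgnia} amended and formally verified his argument, and extended it to XXZ and XYZ chains. De Roeck, Hannani and Huveneers \cite{DHH} proved that (\ref{lla}) implies localization for a random-field chain with an \emph{arbitrary} weak, exponentially decaying interaction. They leave the proof of (\ref{lla}) as an open problem. The assumption is regarded as mild. It holds for Poisson statistics and for level repulsion, it has numerical support \cite{Morningstar}, and a continuously distributed field on every spin removes all exact degeneracies.

We show that (\ref{lla}) is false for a finite-range model in the class of \cite{DHH}, however weak the interaction. In this model two levels can be doubly exponentially close in the number of spins, at a cost in probability that is little more than exponential. The discriminant method of \cite{IM} gives a doubly exponential lower bound on the spacing for any interaction, and so that bound has the right form. We also show that the assumption cannot be dropped from the theorem of \cite{DHH}, because the conclusion fails in our model.

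The mechanism starts from the entries $\pm u$ mentioned above. On a pair of opposite configurations $\sigma,-\sigma$, the random field acts as $\operatorname{diag}(u,-u)$ with $u=\sum_ih_i\sigma_i$. It therefore exchanges the even and odd combinations $|\sigma\rangle\pm|{-\sigma}\rangle$. Take many such pairs, and suppose that the interaction joins the odd state of each pair to the even state of the next. The result is a Su--Schrieffer--Heeger chain \cite{SSH} whose weak bonds are the random fields. It has two edge modes, with a splitting that is exponentially small in the number of pairs. The number of pairs can itself be exponential in the number of spins. The difficulty is that no local operator distinguishes even from odd. We produce the required link by interference between two sequences of local moves, one of which reverses all the participating spins.

Several ingredients are borrowed. The relation between edge modes and one-way hopping is familiar from \cite{HN,Gong}. Counters driven by local moves go back to \cite{Feynman}, and were made translation invariant in \cite{GI}. The resulting small invariant subspaces are an instance of Hilbert space fragmentation \cite{Sala}. Zero modes of constrained spin chains with a chiral symmetry are studied in \cite{SI,Jonay}, and superexponentially small gaps without disorder appear in \cite{LM}. The new point here is a superexponentially small splitting that survives independent random fields on all spins. Finally, \cite{Borgnia} relates small level spacings to the instability of localization under exponentially small perturbations. In our last theorem such a perturbation is generated by the chain itself.

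\subsection{Model}

Let $S^z_i$ be the third Pauli matrix at site $i$, and let $\Lambda\subset\mathbb Z$ be a finite interval. We consider
\begin{equation}\label{model}
H_\Lambda=\sum_{i\in\Lambda}h_iS^z_i+\sum_{i,i+1\in\Lambda}J_iS^z_iS^z_{i+1}
+\gamma\sum_{i:\,[i,i+53]\subset\Lambda}\Gamma_i\,w_i,\qquad\gamma>0.
\end{equation}
Here $\{h_i\}$, $\{J_i\}$, $\{\Gamma_i\}$ are three independent iid sequences of real random variables. We always assume that $P(\Gamma_i\ne0)>0$. Constant sequences such as $J_i=0$ or $\Gamma_i=1$ are allowed. The operator $w_i$ is the translate to $[i,i+53]$ of one fixed matrix $w$, which is constructed in Section~\ref{sec:construction}. It is real and symmetric, it conserves the total $S^z$, and it does not depend on $\gamma$ or on the distributions. We have not tried to minimize its range.

If $J_i=0$ and $h_i,\Gamma_i$ are uniform on $[0,1]$, then (\ref{model}) is a model of the form considered in \cite{DHH}. In their notation, $W_I$ is a translate of $w/\|w\|$ when $|I|=54$ and is zero otherwise, and their coupling constant is $(\gamma\|w\|)^{1/54}$.

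\subsection{Main Results}

Our first result needs no further condition on the distributions or on $\gamma$.

\begin{theorem}\label{thm:A}
(Theorem \ref{thm:spacing}). There is a $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$ and $\ell=\log\log(1/\delta)$. If $|\Lambda|\ge30\ell$, then
\begin{equation}
P\big(\gap(H_\Lambda)<\delta\big)\ge\exp(-20\,\ell\log\ell).
\end{equation}
In particular, LLA$(\nu,C)$ is false for every $\nu>0$ and $C<\infty$.
\end{theorem}

The right-hand side tends to zero only slightly faster than a power of $1/|\log\delta|$. The bound $\exp(-b|\log\delta|^{1/4})$ of \cite{IM} therefore has no many-body analog, even with a prefactor $C^{|\Lambda|}$. The proof in \cite{Imbrie} needs (\ref{lla}) only at $\delta=e^{-sn}$, where $n=|\Lambda|$ and $s>0$ is fixed. For large $n$ our probability is then at least $n^{-21\log\log n}$, instead of being exponentially small.

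Next we estimate the best exponent for a chain of given length. Let $\nu_n$ be the supremum of those $\nu$ for which $P(\gap(H_\Lambda)<\delta)=O(\delta^\nu)$ as $\delta\to0$, when $|\Lambda|=n$.

\begin{theorem}\label{thm:B}
(Theorem \ref{thm:exponent}). Suppose that $h_i,J_i,\Gamma_i$ are bounded and that $h_i$ has a bounded density. Then for $n\ge162$,
\begin{equation}
2\cdot4^{-n}\le\nu_n\le200\,n\,2^{-n/18}.
\end{equation}
The lower bound holds for every choice of $w$.
\end{theorem}

Finally we turn to localization. Under (\ref{lla}), and for weak coupling, Theorem 1 and Corollary 1 of \cite{DHH} provide a unitary $U$ such that $U^*H_\Lambda U$ is diagonal in the $S^z$ basis and is quasi-local in the following sense. For a local operator $\calO$, the expected error in truncating $U^*\calO U$ at distance $r$ decays as a stretched exponential in $r$, uniformly in $\Lambda$.

For an operator $\calO$ on 18 consecutive sites, let $\calO_i$ be its translate to $[i,i+17]$. Let $\overline{\calO}_i$ be the infinite-time average of $e^{isH_\Lambda}\calO_ie^{-isH_\Lambda}$. Let $d_{i,r}(B)$ be the norm distance from $B$ to the set of operators supported within $r/3$ of $[i,i+17]$.

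\begin{theorem}\label{thm:C}
(Theorem \ref{thm:locality}). In addition to the assumptions of Theorem \ref{thm:B}, suppose that $|\Gamma_i|\le1$ and $\mathbb E\,\big|\log|\Gamma_i|\big|<\infty$. There are operators $\calO,\calO'$ of norm one on 18 sites such that the following holds for all sufficiently small $\gamma$. If $r$ is a sufficiently large multiple of $18$ and $\Lambda\supset[-r,2r]$, then with probability at least $r^{-20\log\log r}$,
\begin{equation}\label{comm}
\big\|[\overline{\calO}_0,\calO'_r]\big\|\ge\tfrac14,
\end{equation}
and every unitary $U$ that diagonalizes $H_\Lambda$ satisfies
\begin{equation}\label{nonlocal}
\max\big\{d_{0,r}(U^*\calO_0U),\ d_{r,r}(U^*\calO'_rU)\big\}\ge\tfrac1{20}.
\end{equation}
\end{theorem}

Thus no choice of $U$ has stretched-exponential tails, or even tails of size $\exp(-c\log^2r)$.

These results have two limitations. The interaction $w$ is designed for the purpose, and we do not decide whether (\ref{lla}) holds for the transverse-field chain of \cite{Imbrie} or for the XXZ chain. Also, $r^{-20\log\log r}$ is eventually smaller than every power of $r$. Hence we do not exclude the weaker forms of level spacing and localization in \cite{Borgnia}, which ask only for power-law bounds on probabilities.

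\subsection{Fundamental Lemma}

The small splittings come from the following statement about a matrix whose kernel and cokernel are far apart. Let $Q$ be a finite set, each point of which has an integer \emph{level}. A matrix \emph{raises levels by at most} $d$ if, for every $k$, it maps vectors supported on levels $\le k$ to vectors supported on levels $\le k+d$.

\begin{lemma}\label{fundamental}
(Fundamental Lemma) Let $A_0,G,V$ be real square matrices indexed by $Q$. Let $K\ge1$ be an integer, $\beta>0$, and $0<t\le\frac1{100}$. Assume:
\begin{enumerate}
\item[(a)] The kernel of $A_0$ is spanned by a unit vector $u_0$ supported on levels $\le0$. The kernel of $A_0^T$ is spanned by a unit vector $v_0$ supported on levels $\ge3K$.
\item[(b)] $A_0Gf=f$ whenever $f\perp v_0$. Also $\|G\|\le\beta$, and $G$ raises levels by at most $2$.
\item[(c)] $\|V\|\le t/\beta$, and $V$ raises levels by at most $1$.
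\end{enumerate}
Let $\eta$ be the smallest singular value of $A=A_0+V$, and choose unit vectors with $Au=\eta v$, $A^Tv=\eta u$. Then
\begin{enumerate}
\item $\eta\le2t^K/\beta$, and the other singular values are at least $(1-t)/\beta$.
\item The vector $u$ is within $2t^K$ of a vector supported on levels $\le3K-3$. The component of $v$ orthogonal to $v_0$ has norm at most $3t$.
\end{enumerate}
\end{lemma}

\textit{Proof.} Let $x\perp u_0$. Since $A_0x\perp v_0$, the vector $GA_0x-x$ is a multiple of $u_0$, and so $\|x\|\le\|GA_0x\|\le\beta\|A_0x\|$. Thus the nonzero singular values of $A_0$ are at least $1/\beta$. By Weyl's inequality, all singular values of $A$ but the smallest are at least $(1-t)/\beta$.

Now put
\begin{equation}
\tilde u=\sum_{i=0}^{K-1}(-GV)^iu_0 .
\end{equation}
The $i^{\rm th}$ term is supported on levels $\le3i$. Its image under $V$ is supported on levels $\le3K-2$, and is therefore orthogonal to $v_0$. By (b), the sum $A_0\tilde u+V\tilde u$ telescopes:
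\begin{equation}
A\tilde u=V(-GV)^{K-1}u_0,\qquad\|A\tilde u\|\le t^K/\beta .
\end{equation}
As $\|\tilde u\|\ge1-t/(1-t)\ge0.98$, we obtain the bound on $\eta$.

Write $\tilde u=cu+u'$ with $u'\perp u$. The bound on the other singular values gives $\|u'\|\le t^K/(1-t)$. Hence $|c|\ge0.9$ and $\|u-\tilde u/c\|\le2t^K$. Lastly, $\|A_0^Tv\|\le\eta+t/\beta\le3t/\beta$. The nonzero singular values of $A_0^T$ are at least $1/\beta$, so the claim about $v$ follows.\qed

\section{Construction of the Interaction}\label{sec:construction}
\subsection{Cells and Moves}

We work first with an auxiliary chain of \emph{cells}, and transfer the result to (\ref{model}) in Section \ref{ssec:encoding}. Each cell holds a \emph{letter} $\tau\in\{-1,1\}^5$. The 32 letters form 16 pairs $\{\tau,-\tau\}$. Three of these pairs are set aside to contain the letters
\begin{equation}\label{extra}
\begin{aligned}
\circ&=(1,1,1,1,1),&\qquad\bullet&=(-1,1,1,1,1),\\
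F&=(1,-1,1,1,1),& F'&=-F,
\end{aligned}
\end{equation}
which will be needed only for Theorem \ref{thm:C}. The other 13 pairs are given the names
\[
\lt,\quad\rt,\quad0,\quad1,\quad\ho,\quad\ha_\pm,\quad\hb_\pm,\quad\hc_\pm,\quad\hd_\pm
\]
in any order. The two letters of the pair named $x$ are written $x^+$ and $x^-=-x^+$, and the superscript is called the \emph{sign}. The symbols $\lt,\rt$ are end markers, $0,1$ are digits, and the rest are states of a \emph{head}.

For $s,\ep\in\{+,-\}$ and $x\in\{0,1\}$, we allow the following \emph{moves} on two adjacent cells. Each has \emph{weight} $s$.
\begin{equation}\label{moves}
\begin{array}{llll}
\text{M1}&\lt^s\,\ho^s\to\lt^s\,\ha_\ep^s&\qquad\text{M6}&\hc_\ep^s\,x^s\to x^{\ep s}\,\hc_\ep^s\\[3pt]
\text{M2}&\ha_\ep^s\,1^s\to0^s\,\ha_\ep^s&\qquad\text{M7}&\hc_\ep^s\,\rt^s\to\hd_\ep^s\,\rt^{\ep s}\\[3pt]
\text{M3}&\ha_\ep^s\,0^s\to\hb_\ep^s\,1^s&\qquad\text{M8}&x^{\ep s}\,\hd_\ep^s\to\hd_\ep^s\,x^{\ep s}\\[3pt]
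\text{M4}&0^s\,\hb_\ep^s\to\hb_\ep^s\,0^s&\qquad\text{M9}&\lt^{\ep s}\,\hd_\ep^s\to\lt^{\ep s}\,\ho^{\ep s}\\[3pt]
\text{M5}&\lt^s\,\hb_\ep^s\to\lt^{\ep s}\,\hc_\ep^s&&
\end{array}
\end{equation}
Move M1 chooses a route $\ep$. Moves M2--M4 add one to a binary number. Moves M5--M9 multiply every sign by $\ep$ and then forget the route. There are two further moves, of weight $1$:
\begin{equation}\label{messenger}
\circ\,F\to\bullet\,F',\qquad\qquad\circ\,\bullet\to\bullet\,\circ .
\end{equation}

Define a matrix on two cells by
\begin{equation}
\omega=\sum_{\text{moves }\alpha\to\alpha'}(\text{weight})\,\big(|\alpha'\rangle\langle\alpha|+|\alpha\rangle\langle\alpha'|\big).
\end{equation}
Let $\pi$ be the projection onto the four three-cell words $1^s\,\rt^{s'}\,\bullet$. The Hamiltonian of a chain of $N$ cells is
\begin{equation}\label{cellH}
\mathsf H_N=\sum_{j=1}^N\xi_j\cdot\tau_j+\sum_{j=1}^{N-1}g_j\,\omega_j+\sum_{j=1}^{N-2}g_j\,\pi_j .
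\end{equation}
Here $\tau_j$ is the letter in cell $j$, the fields are $\xi_j=(\xi_{j,1},\dots,\xi_{j,5})\in\mathbb R^5$, the $g_j$ are real, and $\omega_j,\pi_j$ act on the cells starting at $j$.

\subsection{Configuration Graph}

Fix an odd integer $m\ge5$, and put $N=m+3$, $M=2^m-1$. For $0\le k\le M$, write $k=\sum_{i=1}^mx_i2^{i-1}$. The \emph{station} $(k,s)$ is the word
\begin{equation}
\lt^s\,\ho^s\,x_1^s\cdots x_m^s\,\rt^s .
\end{equation}
Join two words by an edge if they are related by a move. Let $S$ be the set of words connected to some station. The \emph{flip} is the map that replaces each letter $\tau$ of a word by $-\tau$.

\begin{lemma}\label{lem:graph}
The graph $S$ consists of the stations and of disjoint paths, called arcs, labeled by $(k,\ep,s)$ with $-1\le k\le M$. The arc $(k,\ep,s)$ has vertices $(k,j,\ep,s)$ for $1\le j\le L_k-1$, where $L_k$ is odd and $L_k\le5m$. Its first vertex is joined to the station $(k,s)$ if $k\ge0$. Its last vertex is joined to the station $(k+1,\ep s)$ if $k<M$. All edges meeting the arc have weight $s$, and there are no other edges. The flip reverses the label $s$ and preserves the other labels.
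\end{lemma}

\textit{Proof.} The letters (\ref{extra}) never appear. Every word of $S$ has exactly one head, and every move involves it. For the heads $\ha,\hc$, the right neighbor determines the forward move and the left neighbor determines the backward move. For $\hb,\hd$ it is the other way around. So a word whose head is not $\ho$ has at most one successor and at most one predecessor. A station has two successors (M1) and two predecessors (M9), one for each $\ep$.

Start from a station $(k,s)$ with $k<M$, and choose $\ep$. Let $q\le m-1$ be the number of ones that precede the first zero in $x_1x_2\cdots$. The forward moves are
\[
\text{M1},\quad\text{M2}^q,\quad\text{M3},\quad\text{M4}^q,\quad\text{M5},\quad\text{M6}^m,\quad\text{M7},\quad\text{M8}^m,\quad\text{M9}.
\]
They reach the station $(k+1,\ep s)$ after $L_k=2q+2m+5$ steps. These arcs account for both predecessors of every station with $k\ge1$.

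From $(M,s)$ the forward moves are M1, M2$^m$. The head $\ha$ then faces $\rt$ and stops. This gives $m+1$ vertices, so we put $L_M=m+2$. From $(0,\ep s)$ we can undo M9, M8$^m$, M7, M6$^m$, M5, M4$^m$, in that order. The head $\hb$ then faces $\rt$ and there is no predecessor. This gives $3m+3$ vertices, so we put $L_{-1}=3m+4$. Both numbers are odd because $m$ is odd.

The arcs are disjoint, since the head displays $\ep$ and $s$, and following predecessors recovers $k$ and $j$. The remaining statements can be read from (\ref{moves}).\qed

It follows that $\ell^2(S)$ is invariant under $\mathsf H_{m+3}$. On this space the terms $\pi_j$ vanish, and each remaining term of (\ref{cellH}) anticommutes with the flip.

Let $Q$ be the set of labels with $s$ omitted. The station $k$ and the points $(k,j,\ep)$ are assigned level $k$. We identify $u\in\ell^2(Q)$ with the even vector $u(\cdot)/\sqrt2$ on $S$, and $v\in\ell^2(Q)$ with the odd vector $s\,v(\cdot)/\sqrt2$. A real symmetric operator that anticommutes with the flip then has the form
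\begin{equation}\label{chiral}
\begin{pmatrix}0&A^T\\A&0\end{pmatrix},
\end{equation}
where the square matrix $A$ maps even vectors to odd vectors. Its eigenvalues are the singular values of $A$ and their negatives.

\subsection{Zero Modes}

Let $A_0$ be the matrix that corresponds to $\sum_j\omega_j$. Given $u\in\ell^2(Q)$, write $z_k$ for its value at station $k$. Put $z_{-1}=z_{M+1}=0$, and use the conventions $u(k,0,\ep)=z_k$ and $u(k,L_k,\ep)=z_{k+1}$. By Lemma \ref{lem:graph}, the equation $A_0u=f$ reads
\begin{align}
u(k,j-1,\ep)+u(k,j+1,\ep)&=f(k,j,\ep),\label{arc}\\
\sum_\ep\big[u(k,1,\ep)+\ep\,u(k-1,L_{k-1}-1,\ep)\big]&=f(k).\label{station}
\end{align}
The factor $\ep$ in (\ref{station}) arises because the arc that enters $(k,s)$ by route $\ep$ has weight $\ep s$. It is the source of the interference.

Let $\Pi$ be the projection onto words whose cell $m+2$ holds $1^+$ or $1^-$. Unless the head is there, this cell holds the most significant digit. Note that $\Pi$ commutes with the flip.

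\begin{lemma}\label{lem:inverse}
The matrix $A_0$ satisfies (a) and (b) of Lemma \ref{fundamental}, with $K=2^{m-3}$ and $\beta=50m$. Moreover $\|\Pi v_0\|^2\ge\frac{17}{21}$.
\end{lemma}

\textit{Proof.} Since $L_k$ is odd, the equations (\ref{arc}) with $j$ odd determine $u$ at the even points of an arc, starting from $z_k$. Those with $j$ even determine $u$ at the odd points, starting from $z_{k+1}$. Thus (\ref{arc}) is equivalent to
\begin{equation}\label{solve}
u(k,j,\ep)=p(k,j,\ep)+
\begin{cases}(-1)^{j/2}z_k,&j\text{ even},\\(-1)^{(L_k-j)/2}z_{k+1},&j\text{ odd}.\end{cases}
\end{equation}
Here $p(k,j,\ep)$ is an alternating sum of values of $f$ on the same arc. It runs over the odd points before $j$ if $j$ is even, and over the even points after $j$ if $j$ is odd.

Insert (\ref{solve}) into (\ref{station}). The two terms containing $z_{k+1}$ add, while the two terms containing $z_{k-1}$ cancel. For $0\le k\le M$ we are left with
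\begin{equation}\label{oneway}
2(-1)^{(L_k-1)/2}z_{k+1}=f(k)-\sum_\ep\big[p(k,1,\ep)+\ep\,p(k-1,L_{k-1}-1,\ep)\big].
\end{equation}

The value $z_0$ does not appear in (\ref{oneway}), and the equations with $k<M$ determine $z_1,\dots,z_M$. So the kernel of $A_0$ is spanned by the solution with $f=0$ and $z_0=1$, which is supported on levels $-1$ and $0$.

For $k=M$ the left-hand side of (\ref{oneway}) vanishes. We get one solvability condition, which is $\langle v_0,f\rangle=0$. The vector $v_0$ has entries of equal modulus at station $M$, at the points $(M,j,\ep)$ with $j$ even, and at the points $(M-1,j,\ep)$ with $j$ odd. It vanishes elsewhere. As $M-1\ge3K$, this proves (a).

Since $L_M=m+2$ and $L_{M-1}=2m+5$, the support of $v_0$ has $3m+6$ points. Cell $m+2$ holds the digit $1$ at all of these, except where it holds the head. For each $\ep$, the head is there once on arc $M$, and at two consecutive values of $j$ on arc $M-1$. So there are four exceptional points, and $\|\Pi v_0\|^2=1-4/(3m+6)\ge\frac{17}{21}$.

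Define $Gf$ by $z_0=0$, by (\ref{oneway}) for $k<M$, and by (\ref{solve}). Then $A_0Gf=f$ for $f\perp v_0$. The values of $Gf$ on level $k$ depend only on the values of $f$ on levels $k-2,k-1,k$, with coefficients of modulus at most $\frac32$. Each level has at most $10m$ points. Hence the absolute row and column sums of $G$ are at most $45m$, and (b) follows.\qed

We can now turn on the fields.

\begin{proposition}\label{prop:modes}
Let $0<t\le\frac1{100}$, $\theta=t/(500m^2)$, and $K=2^{m-3}$. Suppose that for some $g\ne0$,
\begin{equation}\label{event}
|\xi_{j,p}|\le|g|\theta\quad(j\le m+3,\ p\le5),\qquad|g_j-g|\le|g|\theta\quad(j\le m+2).
\end{equation}
Let $T$ be the restriction of $g^{-1}\mathsf H_{m+3}$ to $\ell^2(S)$. Then $\|T\|\le5$, and there are unit vectors $u$ (even) and $v$ (odd) such that
\begin{equation}
Tu=\eta v,\qquad Tv=\eta u,\qquad0\le2\eta\le t^K.
\end{equation}
On the orthogonal complement of $u$ and $v$, all eigenvalues of $T$ have modulus at least $1/(51m)$. Furthermore,
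\begin{equation}\label{Piuv}
\|\Pi u\|\le2t^K,\qquad\|\Pi v\|^2\ge\tfrac23.
\end{equation}
\end{proposition}

\textit{Proof.} The operator $T$ has the form (\ref{chiral}) with $A=A_0+V$. The graph $S$ has degree at most four, so $\|A_0\|\le4$ and
\begin{equation}
\|V\|\le5(m+3)\theta+4\theta\le10m\theta=t/(50m).
\end{equation}
An edge changes the level by at most one, so (c) of Lemma \ref{fundamental} holds. That lemma now gives the statements about the spectrum.

On levels $k\le2^{m-1}-2$ the most significant digit is $0$, both before and after the increment. So $\Pi$ vanishes there. These levels include all $k\le3K-3$, and we obtain the first bound in (\ref{Piuv}). For the second, we have $\|\Pi v\|\ge(\frac{17}{21})^{1/2}(1-9t^2)^{1/2}-3t\ge0.86$.\qed

\subsection{Encoding}\label{ssec:encoding}

We write a spin configuration as a string of bits, with $1$ for $S^z=1$ and $0$ for $S^z=-1$. The \emph{code} of a letter $\tau=(\tau^1,\dots,\tau^5)$ is the string of length 18
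\begin{equation}
110\ \ c(\tau^1)\,0\ \ c(\tau^2)\,0\ \ c(\tau^3)\,0\ \ c(\tau^4)\,0\ \ c(\tau^5)\,0,
\end{equation}
where $c(1)=10$ and $c(-1)=01$. Replace the letters in $\omega$ and $\pi$ by their codes, and extend by zero on all other strings. This gives matrices $\hat\omega$ on 36 sites and $\hat\pi$ on 54 sites. Our interaction is
\begin{equation}
w=\hat\omega\otimes I+\hat\pi ,
\end{equation}
where $I$ is the identity on the last 18 sites. Every code contains seven ones, so $w$ conserves the total $S^z$.

Choose $18N$ consecutive sites in $\Lambda$, followed by at least 18 further sites of $\Lambda$. An \emph{encoded configuration} has the codes of $N$ letters on the chosen sites, and zeros everywhere else.

\begin{lemma}\label{lem:encoding}
The span of the encoded configurations is invariant under $H_\Lambda$. On this space $H_\Lambda$ equals $\mathsf H_N$ plus a (random) multiple of the identity. The coefficients are $g_j=\gamma\Gamma_{i(j)}$, where $i(j)$ is the first site of cell $j$. The fields $\xi_{j,p}$ are iid and independent of the $g_j$. Each is the difference of two independent copies of $h_i-J_i$.
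\end{lemma}

\textit{Proof.} In an encoded configuration, the string $11$ occurs only at the beginning of a cell. Hence $w_i$ annihilates the configuration unless $i=i(j)$ for some $j<N$. In that case it acts as $\omega_j+\pi_j$, or as $\omega_j$ if $j=N-1$.

The only spins that vary are the pairs $c(\tau^p)$, and each pair is flanked by zeros. For a pair at sites $i,i+1$, the diagonal terms that meet it add up to
\begin{equation}
\tau^p\big[(h_i-J_{i-1})-(h_{i+1}-J_{i+1})\big]-J_i .
\end{equation}
The bracket is the field $\xi_{j,p}$. Different pairs involve disjoint sets of random variables, and all other diagonal terms are constant.\qed

\subsection{Probability Estimates}

Fix $a>0$ such that one of the intervals $[a,2a]$, $[-2a,-a]$ has positive probability for $\Gamma_i$.

\begin{proposition}\label{prop:prob}
There is a $c>0$, depending only on $\gamma$ and the distributions, such that the following holds for all odd $m\ge5$ and $0<t\le\frac1{100}$. There is a point $\Gamma_*$ in the support of $\Gamma_i$, with $a\le|\Gamma_*|\le2a$, such that the event $\calE(m,t)$ defined by (\ref{event}) with $g=\gamma\Gamma_*$ satisfies
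\begin{equation}\label{prob}
P\big(\calE(m,t)\big)\ge\big(ct/m^2\big)^{6(m+3)}.
\end{equation}
\end{proposition}

\textit{Proof.} Divide the interval chosen above into at most $2/\theta$ closed pieces of length at most $a\theta$. One piece has probability at least a constant times $\theta$. Let $\Gamma_*$ be a point of the support in that piece. Then $|g_j-g|\le|g|\theta$ with at least this probability.

Next let $Y,Y'$ be iid real random variables, and choose a unit interval in which $Y$ lies with probability $p_0>0$. For $0<x\le1$, divide it into at most $2/x$ pieces of length at most $x$. By the Cauchy--Schwarz inequality, $Y$ and $Y'$ fall in the same piece with probability at least $p_0^2x/2$. Take $x=\theta\min(1,a\gamma)$. By Lemma \ref{lem:encoding}, $|\xi_{j,p}|\le|g|\theta$ with probability at least a constant times $\theta$.

The conditions in (\ref{event}) are independent, and there are fewer than $6(m+3)$ of them.\qed

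\section{Proofs of Main Results}

Theorem \ref{thm:A} follows directly from the construction. For Theorem \ref{thm:B} we add a discriminant estimate. For Theorem \ref{thm:C} we use the letters (\ref{extra}) to let a distant cell act on the zero modes.

\subsection{Level Spacing}

\begin{theorem}\label{thm:spacing}
For $\delta$ sufficiently small, $\ell=\log\log(1/\delta)$, and $|\Lambda|\ge30\ell$,
\begin{equation}\label{main}
P\big(\gap(H_\Lambda)<\delta\big)\ge\exp(-20\,\ell\log\ell).
\end{equation}
Consequently, LLA$(\nu,C)$ fails for every $\nu>0$ and $C<\infty$.
\end{theorem}

\textit{Proof.} Let $m\ge5$ be odd, and suppose that $|\Lambda|\ge18(m+4)$. Encode $m+3$ cells in $\Lambda$. On the event $\calE(m,t)$, Lemma \ref{lem:encoding} and Proposition \ref{prop:modes} give two eigenvalues of $H_\Lambda$ at distance $2|g|\eta\le2a\gamma t^K$. Hence
\begin{equation}\label{master}
P\Big(\gap(H_\Lambda)<3a\gamma\,t^{2^{m-3}}\Big)\ge\big(ct/m^2\big)^{6(m+3)},\qquad0<t\le\tfrac1{100}.
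\end{equation}

Take $t=\frac1{100}$, and let $m\ge5$ be the smallest odd integer with $3a\gamma t^{2^{m-3}}\le\delta$. Then $m=\ell/\log2+O(1)$ as $\delta\to0$. So $18(m+4)\le30\ell$ for small $\delta$. The right-hand side of (\ref{master}) is
\[
\exp\big(-(12/\log2+o(1))\,\ell\log\ell\big),
\]
and $12/\log2<20$. This proves (\ref{main}).

If $|\Lambda|=\lceil30\ell\rceil$, the right-hand side of (\ref{lla}) is $\exp(O(\ell)-\nu e^\ell)$. This is smaller than the right-hand side of (\ref{main}) when $\ell$ is large.\qed

\textit{Remark 1.} Probability enters only through the condition (\ref{event}). If $\Gamma_i=1$, then \emph{every} choice of fields with $|h_i|,|J_i|\le c'\gamma n^{-2}$ gives $\gap(H_\Lambda)\le\gamma\exp(-c'2^{n/18})$. Here $n=|\Lambda|\ge162$, and $c'>0$ is an absolute constant.

\textit{Remark 2.} The factor $\log\ell$ in (\ref{main}) comes from the tolerance $\theta\sim m^{-2}$ in (\ref{event}). A construction with a tolerance independent of $m$ would give a true power of $1/|\log\delta|$. We do not know whether one exists.

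\subsection{Discriminants}

\begin{theorem}\label{thm:exponent}
Suppose that $h_i,J_i,\Gamma_i$ are bounded and that $h_i$ has a bounded density. For any self-adjoint $w$ there is a $C<\infty$ such that, with $n=|\Lambda|$,
\begin{equation}\label{upper}
P\big(\gap(H_\Lambda)<\delta\big)\le C^n\,\delta^{\,2\cdot4^{-n}},\qquad0<\delta\le1.
\end{equation}
For the interaction of Section \ref{sec:construction} and $n\ge162$, we have $\nu_n\le200\,n\,2^{-n/18}$.
\end{theorem}

\textit{Proof.} The first part adapts the discriminant argument of \cite{IM}. We use P\'olya's inequality \cite{Polya}: if $p$ is a monic polynomial of degree $d$, then $\{x\in\mathbb R:|p(x)|\le y\}$ has measure at most $4y^{1/d}$.

Let $\Lambda=[1,n]$, and condition on the $J_i$ and $\Gamma_i$. Choose $b\ge1$, independent of $n$, such that $|h_i|\le b$ and $\|H_\Lambda\|\le bn$. Put $e=(2^{i-n})_{i=1}^n$, and write $h=h'+xe$ with $h'_n=0$. This change of variables has Jacobian one, and $|h'_i|\le2b$.

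For fixed $h'$, the discriminant $\prod_{\alpha<\beta}(E_\alpha-E_\beta)^2$ is a polynomial in $x$ of degree $d=2^n(2^n-1)$. Its leading coefficient is the discriminant of $\sum_ie_iS_i^z$. The eigenvalues of that matrix are at least $2^{-n}$ apart, so the coefficient is at least $2^{-nd}$.

If $\gap(H_\Lambda)<\delta$, the discriminant is at most $\delta^2(2bn)^d$. By P\'olya's inequality, this confines $x$ to a set of measure at most $8bn2^n\delta^{2/d}$. Integrate over $h'$, using the bound on the density. Since $d\le4^n$, we obtain (\ref{upper}).

For the second part, fix $m$ and let $t\to0$ in (\ref{master}). This gives $\nu_n\le6(m+3)/2^{m-3}$ for any odd $m\ge5$ with $18(m+4)\le n$. The largest such $m$ exceeds $n/18-6$, and the stated bound follows.\qed

In particular, under these assumptions the spectrum of $H_\Lambda$ is almost surely simple.

\subsection{Locality of the Diagonalizing Unitary}

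Let $\calO$ be the projection onto the codes of $1^+$ and $1^-$. Let $\calO'$ be the unitary that exchanges the codes of $\circ$ and $F$ and fixes all other strings of length 18. Let $\Xi$ be the essential supremum of $|\xi_{j,p}|$. Under the assumptions of Theorem \ref{thm:C}, we have $0<\Xi<\infty$.

\begin{theorem}\label{thm:locality}
Make the assumptions of Theorem \ref{thm:C}, and let $\gamma\le\Xi/100$. If $r$ is a sufficiently large multiple of $18$ and $\Lambda\supset[-r,2r]$, then (\ref{comm}) and (\ref{nonlocal}) hold with probability at least $r^{-20\log\log r}$.
\end{theorem}

\textit{Proof.} The idea is that a letter $F$ at distance $r$ emits a virtual particle $\bullet$, which reaches the counter with an amplitude exponentially small in $r$. This is still far larger than the splitting $\eta$, so it changes the eigenvectors completely. We divide the argument into four parts.

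\textit{1. Two invariant subspaces.} Put $R=r/18-2$ and $t=\frac1{100}$. The odd integer $m$ will be chosen below, and will be of order $\log r$. We encode $N=m+4+R$ cells, placed so that cell $m+2$ begins at site $0$. Cell $N$ then begins at site $r$. The first $m+3$ cells hold a word of $S$, so $\calO_0$ acts as $\Pi$. The next $R$ cells form a track.

If the track and cell $N$ hold only the letter $\circ$, no move acts on them. This gives an invariant subspace $\mathcal H_0\cong\ell^2(S)$, on which $H_\Lambda$ is $gT$ plus a constant.

For the second subspace, consider the following states of the last $R+1$ cells. In state $y=0$, the track holds only $\circ$ and cell $N$ holds $F$. In state $y\in\{1,\dots,R\}$, cell $N$ holds $F'$, cell $N-y$ holds $\bullet$, and the rest of the track holds $\circ$. The moves (\ref{messenger}) join these states in the path $0,1,\dots,R$. We get an invariant subspace $\mathcal H_1\cong\ell^2(S)\otimes\mathbb C^{R+1}$. Up to a constant, $H_\Lambda$ acts there as
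\begin{equation}\label{sector}
gT\otimes I+I\otimes\mathsf J+Y,\qquad Y=g'\,\Pi\otimes|R\rangle\langle R|,\qquad g'=g_{m+2}.
\end{equation}
The term $Y$ comes from $\pi_{m+2}$. The matrix $\mathsf J$ is tridiagonal. Its off-diagonal entries are $g_{m+4},\dots,g_{N-1}$, and by (\ref{extra}) its diagonal entries are
\begin{equation}
\mathsf J_{00}=0,\qquad\mathsf J_{yy}=-2\,\xi_N\cdot F-2\,\xi_{N-y,1}\quad(y\ge1).
\end{equation}

We work on the intersection of three independent events. The first is $\calE(m,t)$. The second is that $\xi_{N,p}F_p\le-\Xi/2$ for all five components $F_p$ of $F$. It has a fixed positive probability, because $\xi_{N,p}$ is symmetric. The third is
\begin{equation}\label{product}
\prod_{j=m+4}^{N-1}|\Gamma_{i(j)}|\ge\exp\big(-2R\,\mathbb E\big|\log|\Gamma_i|\big|\big).
\end{equation}
It has probability at least $\frac12$, by Markov's inequality. Note that $|g|,|g'|\le\gamma$ and $|g'/g-1|\le\theta$.

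\textit{2. The virtual particle.} On these events $3\Xi\le\mathsf J_{yy}\le12\Xi$ for $y\ge1$, and the off-diagonal part of $\mathsf J$ has norm at most $2\gamma$. So the lowest eigenvalue $E_0$ of $\mathsf J$ lies in $[-2\gamma,0]$, and the others exceed $2\Xi$. Let $\varphi$ be the normalized ground state, with $\varphi(0)>0$. Since $\|\mathsf J|0\rangle\|\le\gamma$, the component of $|0\rangle$ orthogonal to $\varphi$ has norm at most $\gamma/(2\Xi)$. Hence
\begin{equation}\label{phi0}
\big\|\varphi-|0\rangle\big\|\le\tfrac1{100}.
\end{equation}

Let $\mathsf J'$ be the restriction of $\mathsf J$ to $\{1,\dots,R\}$. The spectrum of $\mathsf J'-E_0$ lies in $[2\Xi,13\Xi]$, and Cramer's rule gives
\begin{equation}
|\varphi(R)|=\varphi(0)\,\frac{\prod_{j=m+4}^{N-1}|g_j|}{\det(\mathsf J'-E_0)}.
\end{equation}
Put $\lambda=\varphi(R)^2$. By (\ref{product}), there is a $B\ge1$, depending only on $\gamma$ and the distributions, such that
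\begin{equation}
e^{-BR}\le\lambda\le100^{-R}.
\end{equation}

Now let $m$ be the smallest odd integer with $K=2^{m-3}\ge BR$. Then $m=\log_2r+O(1)$, and
\begin{equation}\label{scales}
t^K/\lambda\to0,\qquad m\lambda\to0\qquad\text{as }r\to\infty.
\end{equation}
For large $r$ the cells fit in $[-r,2r]$ as Lemma \ref{lem:encoding} requires. By (\ref{prob}), the three events hold together with probability at least
\[
\exp\big(-(12/\log2+o(1))\log r\,\log\log r\big)\ge r^{-20\log\log r}.
\]

\textit{3. An eigenvector in $\mathcal H_1$.} Let $\mathsf K$ be the operator (\ref{sector}) minus $E_0$, and put $\Psi=u\otimes\varphi$. By Proposition \ref{prop:modes},
\begin{equation}\label{quasimode}
\|\mathsf K\Psi\|\le|g|\eta+|g'|\,\|\Pi u\|\le3|g|t^K.
\end{equation}
Put $\kappa=|g|\lambda/10$. We claim that for large $r$, no unit vector $\psi\perp\Psi$ satisfies $\|\mathsf K\psi\|\le\kappa$.

Suppose that $\psi$ is such a vector. Let $\calP=I\otimes|\varphi\rangle\langle\varphi|$, and write $\psi=\chi\otimes\varphi+\psi'$ with $\calP\psi'=0$. Then $\chi\perp u$. The projection $\calP$ commutes with $\mathsf K-Y$, and
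\[
\|Y\calP\|\le|g'|\sqrt\lambda,\qquad\calP Y\calP=g'\lambda\,\Pi\otimes|\varphi\rangle\langle\varphi|.
\]
The compression of $\mathsf K$ to the kernel of $\calP$ is bounded below by $2\Xi-6\gamma\ge\Xi$. Applying $I-\calP$ to $\mathsf K\psi$, we find that
\begin{equation}\label{psiprime}
\|\psi'\|\le\big(\kappa+|g'|\sqrt\lambda\big)/\Xi\le2|g'|\sqrt\lambda/\Xi.
\end{equation}
Therefore $\|\calP Y\psi'\|\le2g'^2\lambda/\Xi\le|g|\lambda/40$. Applying $\calP$ to $\mathsf K\psi$ and dividing by $g$, we obtain
\begin{equation}\label{reduced}
\big\|T\chi+(g'/g)\lambda\,\Pi\chi\big\|\le\lambda/8.
\end{equation}

In particular $\|T\chi\|\le2\lambda$. Write $\chi=\alpha v+\chi'$ with $\chi'\perp u,v$. Proposition \ref{prop:modes} gives $\|\chi'\|\le102m\lambda$. By (\ref{scales}) and (\ref{psiprime}), we have $\|\chi'\|\to0$ and $|\alpha|\to1$. So (\ref{Piuv}) implies that $|\langle v,\Pi\chi\rangle|\ge\frac12$ for large $r$. On the other hand, $\langle v,T\chi\rangle=\eta\langle u,\chi\rangle=0$. Taking the inner product with $v$ in (\ref{reduced}) now gives $|g'/g|/2\le\frac18$. This is a contradiction, and the claim is proved.

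The claim shows that the spectral subspace of $\mathsf K$ for $[-\kappa,\kappa]$ has dimension at most one. By (\ref{quasimode}), the component of $\Psi$ orthogonal to this subspace has norm at most $30t^K/\lambda$, which tends to zero. Hence for large $r$ there is a normalized eigenvector $\psi_1\in\mathcal H_1$ of $H_\Lambda$ with
\begin{equation}\label{psi1}
\|\psi_1-\Psi\|\le\tfrac1{100}.
\end{equation}

\textit{4. Time averages.} By Theorem \ref{thm:exponent}, we may assume that the spectrum is simple. Then
\begin{equation}\label{average}
\overline{\calO}_0=\sum_\psi\langle\psi,\calO_0\psi\rangle\,|\psi\rangle\langle\psi|,
\end{equation}
where the sum runs over an orthonormal eigenbasis. In particular $0\le\overline{\calO}_0\le I$.

Let $\Phi$ be the vector $u$ in $\mathcal H_0$. It is a combination of the eigenvectors $(u\pm v)/\sqrt2$. Since $\Pi$ commutes with the flip, both of these give $\Pi$ the expectation $\frac12(\|\Pi u\|^2+\|\Pi v\|^2)\ge\frac13$. Thus
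\begin{equation}\label{one}
\langle\Phi,\overline{\calO}_0\Phi\rangle\ge\tfrac13.
\end{equation}

The vector $\calO'_r\Phi$ is $u\otimes|0\rangle\in\mathcal H_1$. By (\ref{phi0}) and (\ref{psi1}), it is within $\frac1{50}$ of $\psi_1$. Also $\|\calO_0\psi_1\|\le\frac1{100}+2t^K\le\frac1{50}$. So (\ref{average}) gives
\begin{equation}\label{two}
\langle\calO'_r\Phi,\overline{\calO}_0\,\calO'_r\Phi\rangle\le\|\calO_0\psi_1\|^2+\big(1-|\langle\psi_1,\calO'_r\Phi\rangle|^2\big)\le\tfrac{2}{2500}.
\end{equation}
As $\calO'_r$ is unitary, (\ref{one}) and (\ref{two}) imply (\ref{comm}).

Finally, let $U^*H_\Lambda U$ be diagonal. Let $\mathcal D$ be the map that keeps the diagonal part of a matrix in the $S^z$ basis. It increases neither norms nor supports, and (\ref{average}) says that $U^*\overline{\calO}_0U=\mathcal D(U^*\calO_0U)$. Let $d$ be the left-hand side of (\ref{nonlocal}). Then $\mathcal D(U^*\calO_0U)$ and $U^*\calO'_rU$ have norm at most one, and they are within $d$ of two operators with disjoint supports. Therefore
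\begin{equation}
\tfrac14\le\big\|[\mathcal D(U^*\calO_0U),U^*\calO'_rU]\big\|\le2d+2d(1+d).
\end{equation}
This forces $d\ge\frac1{20}$, which is (\ref{nonlocal}).\qed

\textit{Remark 3.} The exceptional event constrains only $O(\log r)$ cells. The fields along the track are arbitrary, and (\ref{product}) is a typical event. This is why a resonant region of logarithmic size can make the eigenvectors sensitive to a change at distance $r$.

\textit{Remark 4.} The construction relies on an invariant set of configurations on which the Hamiltonian, after subtraction of a constant, is odd under the flip. A transverse field does not preserve this set, so our argument does not apply to the chain of \cite{Imbrie}. It does show that a proof of (\ref{lla}) for any particular chain must use more than finite range, translation invariance, weak coupling, and a random coefficient in front of every term.

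\end{document}
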